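\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\GG}{{\mathbb G}}
\renewcommand{\AA}{{\mathbb A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Spec}{\operatorname{Spec}}
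\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\maxinv}{\operatorname{maxinv}}
\newcommand{\logord}{\operatorname{logord}}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\res}{{\mathrm{res}}}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}
\title[Resolution of supervarieties]{Functorial resolution of singularities of supervarieties in characteristic 0}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We resolve the singularities of generically smooth superschemes in characteristic zero, in all dimensions and compatibly with all smooth morphisms. We also prove principalization, smooth compactification and weak factorization for supervarieties.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Singularities with odd coordinates}

Birational geometry in characteristic zero rests on a few theorems that allow one to work with smooth varieties throughout:
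\begin{enumerate}
\item Singularities can be \emph{resolved}, and ideals can be \emph{principalized} \cite{Hironaka}.
\item This can be done \emph{functorially} for smooth morphisms, so that group actions lift; see \cite{Kollar}.
\item Every smooth variety has a smooth \emph{compactification} with normal crossings at infinity.
\item Birational maps of smooth proper varieties \emph{factor} into blow-ups and blow-downs with smooth centers \cite{AKMW,Wlodarczyk-factorization}.
\end{enumerate}

Much of the foundational part of algebraic geometry has been extended to superschemes, where functions may anticommute; see \cite{Manin,BHP}. We know of no earlier extension of the four statements above. The purpose of this paper is to prove all of them.

One cannot simply resolve the underlying variety. Here is an example to keep in mind, in which Greek letters denote odd coordinates:
\begin{equation}\label{Eq:example}
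X=V(x\eta-\theta_1\theta_2\theta_3)\ \subset\ \AA^{1|4}.
\end{equation}
The reduced scheme $X_\red$ is a line, yet $X$ is singular at the origin. Moreover, a superscheme need not admit a projection to $X_\red$, even when it is smooth \cite{Donagi-Witten}. So there is in general no way to pull back a modification of $X_\red$.

\subsection{Functorial resolution}

We fix an algebraically closed field $k$ of characteristic $0$. Superschemes are separated and of finite type over $k$. A \emph{boundary} on a smooth superscheme is a finite ordered family of divisors, each locally given by one even equation, such that the equations of those passing through any point are part of a coordinate system. In other words, it is an ordered simple normal crossings divisor.

\begin{theorem}[Functorial resolution]\label{Th:resolution}
Let $X$ be a superscheme whose smooth locus $U$ is dense. There is a smooth superscheme $X^\res$ and a proper morphism $X^\res\to X$ with the following properties.
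\begin{enumerate}
\item It is an isomorphism over $U$, and the preimage of $X\setminus U$ is the support of a boundary.
\item For every smooth morphism $X_1\to X$, of any even and odd relative dimension, $X_1^\res=X_1\times_XX^\res$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Principalization and embedded resolution]\label{Th:embedded}
Let $Y$ be a smooth superscheme.
\begin{enumerate}
\item Let $D$ be a boundary and $\cI$ an ideal with $V(\cI)$ nowhere dense. There is a smooth superscheme $Y'$ and a proper morphism $\pi\colon Y'\to Y$, an isomorphism outside $V(\cI)$, such that $\pi^{-1}(D\cup V(\cI))$ is the support of a boundary, and $\cI\cO_{Y'}$ is locally generated by a monomial in its equations.
\item Let $X\subset Y$ be closed, with dense smooth locus $U$ of pure codimension. There is a smooth superscheme $Y'$ with boundary $D'$ and a proper morphism $Y'\to Y$, such that $D'$ lies over $X\setminus U$, the map $Y'\setminus D'\to Y$ is an open immersion, and the schematic closure of $U$ in $Y'$ is smooth and transverse to $D'$.
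\end{enumerate}
Both constructions commute with smooth morphisms $Y_1\to Y$.
\end{theorem}

Allowing odd fibers in the functoriality statement is a real constraint. It forbids, for instance, blowing up reduced subvarieties, since their ideals contain every odd function. In return it preserves supersymmetry:

\begin{corollary}\label{Cor:actions}
An action of a smooth algebraic supergroup on $X$ lifts to $X^\res$.
\end{corollary}

\begin{remark}
The density assumptions cannot be dropped. A birational modification changes nothing at a generic point, so it cannot principalize $(\theta_1\theta_2)$ or resolve its zero locus.
\end{remark}

\subsection{Compactification and factorization}

\begin{theorem}[Smooth compactification]\label{Th:compactification}
Every smooth superscheme is the complement of a boundary in a smooth proper superscheme.
\end{theorem}

\begin{theorem}[Weak factorization]\label{Th:factorization}
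Let $X_1$ and $X_2$ be smooth proper connected superschemes with a common dense open subset $U$. Then they are joined by a sequence of blow-ups and blow-downs of smooth proper superschemes, with smooth centers disjoint from $U$.
\end{theorem}

\subsection{Two difficulties}

We resolve by weighted blow-ups, in which odd coordinates receive weights just as even ones do. Two standard tools need replacing.

First, centers are often treated as valuative objects, and coefficient ideals are formed by raising derivative ideals to a common degree. Valuations and high powers both ignore nilpotents. For
$$\cI=(x^3+x\theta_1\theta_2\theta_3\theta_4),$$
the coefficient ideal of \cite{ATW,ABQTW} restricts to zero on $V(x)$. It thus suggests the center $(x^3)$, which does not contain $\cI$. We use filtrations and marked functions instead, and never take a power or an integral closure. The correct center gives $x$ the weight $1/3$ and each $\theta_i$ the weight $1/6$.

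Second, weighted blow-ups create finite stabilizers, and these act on odd coordinates. The quotient can be singular while its reduced scheme is smooth, as in Example \ref{Ex:worked}. So it is not enough to destackify the underlying orbifold.

\subsection{Earlier work}

Weighted resolution of ordinary varieties is due to Abramovich--Temkin--W{\l}odarczyk \cite{ATW} and McQuillan \cite{McQuillan}. Logarithmic versions were given by Quek \cite{Quek}, by W{\l}odarczyk \cite{Wlodarczyk-torus}, and by Abramovich, Belotto da Silva, Quek, Temkin and W{\l}odarczyk \cite{ABQTW}. On an ordinary variety our invariant has the form of the extended invariant of \cite[Section 4]{ABQTW}, with boundary entries $\omega+b$ placed after the others. We prove that it drops by locating its maximum on the degeneration to the weighted normal cone, as in \cite{Wlodarczyk-torus,ABQTW}. The use of torus quotients in place of stacks, and of coefficients with rational marks, follows \cite{Wlodarczyk-torus}; for centers as filtrations see also \cite{Brais}.

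Functorial removal of stabilizers in the even case is due to Bergh \cite{Bergh}. Our procedure is instead a version of star subdivision in toric geometry, and of Fujiki's treatment of cyclic quotient singularities \cite{Fujiki}.

These results do not apply to superschemes, so Sections \ref{Sec:centers}--\ref{Sec:stabilizers} prove Theorems \ref{Th:resolution} and \ref{Th:embedded} without assuming any resolution theorem. Section \ref{Sec:applications} uses the classical theorems of Nagata and Hironaka, and weak factorization for ordinary varieties.

\section{The center of an ideal}\label{Sec:centers}

Points are closed points. Functions, vector fields and ideals are homogeneous for the parity. The \emph{total dimension} of a smooth superscheme of dimension $m|n$ is $m+n$, and similarly for codimension.

Throughout this section $Y$ is smooth with a boundary $D$. Coordinates at $p\in Y$ always include equations $s_1,\dotsc,s_r$ of the members of $D$ through $p$. The other coordinates, of either parity, are called \emph{free}. The \emph{logarithmic vector fields} are generated by the $s_j\partial/\partial s_j$ and the derivatives with respect to the free coordinates.

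\subsection{Weightings}

\begin{definition}
Given coordinates $t_i$ at $p$ and weights $w_i\in\QQ_{\ge0}$, let $J^\lambda$ be the ideal generated by the monomials of weight at least $\lambda$. The filtration $J=(J^\lambda)_{\lambda\in\QQ}$ is called a \emph{weighting} at $p$. Its \emph{support} is the closed set where the coordinates of positive weight vanish.
\end{definition}

A germ lies in $J^\lambda$ exactly when every monomial in its Taylor series has weight at least $\lambda$. The filtration determines the weights of the $s_j$. It also determines the weights and parities of the free coordinates, which are read from $\mathfrak m_p/(\mathfrak m_p^2+(s_1,\dotsc,s_r))$.

\begin{lemma}\label{Lem:weightings}
Let $J$ be given by $(t_i,w_i)$.
\begin{enumerate}
\item If $t_i^*$ are coordinates of the same parities and $t_i^*\in J^{w_i}$, then $(t_i^*,w_i)$ also gives $J$.
\item If all free weights are at most $w$, then logarithmic vector fields send $J^\lambda$ into $J^{\lambda-w}$.
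\end{enumerate}
\end{lemma}

\begin{proof}
The automorphism $\phi\colon t_i\mapsto t_i^*$ of the completed local ring sends $J^\lambda$ into itself. The increasing chain of ideals $\phi^{-n}(J^\lambda)$ stabilizes, so $\phi(J^\lambda)=J^\lambda$. This proves (1). Part (2) is checked on the generating vector fields.
\end{proof}

\begin{definition}
Let $a_1\le\dotsb\le a_h$ be the reciprocals of the nonzero free weights of $J$, and $b_1\le\dotsb\le b_m$ those of the nonzero boundary weights. The \emph{type} of $J$ is
$$(a_1,\dotsc,a_h,\ \omega+b_1,\dotsc,\omega+b_m,\ \infty,\infty,\dotsc).$$
Types are ordered lexicographically, with $a<\omega+b<\infty$ for all rational $a,b$. We omit the entries $\infty$ from the notation. Parities are not recorded.
\end{definition}

\begin{definition}
A \emph{marked family} $\cI$ is a finite set of pairs $(f,d)$, with $f$ a function and $d\in\QQ_{>0}$. A weighting is \emph{admissible} if $f\in J^d$ for all $(f,d)\in\cI$. An ideal is viewed locally as the family of its generators, each marked by $1$. Admissibility then means $\cI\subset J^1$.
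\end{definition}

\begin{proposition}\label{Prop:center}
Suppose that all functions in $\cI$ vanish at $p$.
\begin{enumerate}
\item Among the admissible weightings at $p$ there is a unique one of largest type.
\item Its formation commutes with smooth morphisms, the boundary being pulled back.
\item As $\cI$ ranges over ideals, the resulting types of length at most $n$ form a well-ordered set.
\end{enumerate}
\end{proposition}

We call this weighting the \emph{center} of $\cI$ at $p$, and denote its type by $\inv_p(\cI)$. If some function in $\cI$ is a unit at $p$, we set $\inv_p(\cI)=(0)$. Enlarging $\cI$ cannot increase the invariant.

The proof occupies the rest of the section.

\subsection{Maximal contact of either parity}

Suppose we are given $(f,d)\in\cI$, an integer $n\ge1$, and logarithmic vector fields such that
\begin{equation}\label{Eq:contact}
x=\partial_1\dotsm\partial_{n-1}f\qquad\text{satisfies}\qquad\partial x=1.
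\end{equation}
Then $H=V(x)$ is smooth and transverse to $D$. If $x$ is odd, $H$ has the same points as $Y$, but its total dimension is still smaller. Put $a=n/d$ and define the \emph{coefficient family} on $H$ by
$$\cC=\bigl\{\,(\partial^jg|_H,\ e-j/a)\ :\ (g,e)\in\cI,\ \ 0\le j<ea\,\bigr\}.$$

\begin{lemma}\label{Lem:contact}
At any point $q$, the type of an admissible weighting has first entry at most $a$, and equality forces $q\in H$. For $q\in H$, restriction to $H$ is a bijection from
\begin{itemize}
\item the $\cI$-admissible weightings with first entry $a$, to
\item the $\cC$-admissible weightings with first entry at least $a$.
\end{itemize}
On types it deletes the first entry.
\end{lemma}

\begin{proof}
Let $J$ be admissible, with largest free weight $w\le1/a$. Lemma \ref{Lem:weightings}(2) gives $x\in J^{d-(n-1)w}$ and $1\in J^{d-nw}$. Hence $w=1/a$ and $x\in J^{1/a}$, and in particular $q\in H$. Since $\partial x=1$, the linear part of $x$ involves a free coordinate, whose weight must be $1/a$. By Lemma \ref{Lem:weightings}(1) we may replace that coordinate by $x$. The remaining coordinates give a weighting $\bar J$ on $H$, with free weights at most $1/a$.

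Conversely, start with any such $\bar J$. Lift its coordinates, using boundary equations for the boundary coordinates, and add $x$ with weight $1/a$. The resulting $J$ is independent of choices by Lemma \ref{Lem:weightings}(1). Indeed, boundary equations are unique up to units, and $x\in J^{w_i}$ for every free weight $w_i$.

It remains to compare admissibility. If $g\in J^e$, then $\partial^jg|_H\in\bar J^{e-j/a}$ by Lemma \ref{Lem:weightings}(2). Suppose $g\notin J^e$. Expand $g=\sum x^ig_i$, with $g_i$ series in the other coordinates of $J$, and let $j$ be minimal with $x^jg_j\notin J^e$. Then $j<ea$, and $j\le1$ if $x$ is odd. In $\partial^jg|_H$, the terms with $i<j$ contribute elements of $\bar J^{e-j/a}$, and the others contribute $j!\,g_j$. So $\partial^jg|_H\notin\bar J^{e-j/a}$.
\end{proof}

\subsection{The monomial case}\label{Sec:monomial}

Let $\logord_p(f)$ be the least number of logarithmic derivatives needed to turn $f$ into a unit at $p$, or $\infty$ if there is no such number. It is the least degree of a monomial of $f$ that involves only free coordinates.

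Let $\cM(f)$ be the coherent ideal generated by $f$ and all its iterated logarithmic derivatives. Expand $f=\sum s^mf_m$ at $p$, with $f_m$ series in the free coordinates. Then $\cM(f)_p$ is generated by the $s^m$ with $f_m\ne0$. To see this, pass to the completion. An ideal stable under all $t_i\partial/\partial t_i$ contains every monomial of each of its elements, and further derivatives remove the free coordinates from these monomials.

Suppose now that $\logord_p(f)=\infty$ for all $(f,d)\in\cI$. Near $p$, choose finitely many monomial generators $s^m$ of each $\cM(f)$, and mark them by $d$. All $m$ are nonzero. A weighting whose free weights vanish is determined by its vector $w$ of boundary weights, and it is admissible exactly when $w$ lies in the nonempty polyhedron
$$\Pi=\{\,w\in\RR^r_{\ge0}\ :\ w\cdot m\ge d\ \text{ for all the marked monomials }(s^m,d)\,\}.$$

Write $v\preceq w$ if the decreasing rearrangement of $v$ is lexicographically at most that of $w$, and $v\prec w$ if it is smaller. Smaller vectors have larger types. Note that $v\preceq w$ if and only if $\sum e^{Kv_j}\le\sum e^{Kw_j}$ for all large $K$, and likewise for strict inequalities. These sums are strictly convex, so
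\begin{equation}\label{Eq:convex}
v\preceq w,\quad v\ne w,\quad 0<\epsilon<1\qquad\Longrightarrow\qquad(1-\epsilon)w+\epsilon v\prec w.
\end{equation}

\begin{lemma}\label{Lem:monomial}
The polyhedron $\Pi$ has a unique smallest element $w$. For each $j$ with $w_j>0$ there are a marked monomial $(s^m,d)$ and a positive integer $N$ such that
$$Nw_j=d-\sum_{w_i>w_j}m_iw_i.$$
In particular $w$ is rational.
\end{lemma}

\begin{proof}
Minimize the largest entry, then the second largest, and so on. Each minimization can be done on a compact set, so a smallest element exists. It is unique by \eqref{Eq:convex}.

Call a marked monomial \emph{tight} if $w\cdot m=d$. Suppose that every tight monomial involving $s_j$ also involves a variable of smaller weight. Then we could lower $w_j$ by $\epsilon$ and raise all smaller weights by $C\epsilon$, with $C$ large and $\epsilon$ small, and get a smaller element of $\Pi$. So some tight monomial involves $s_j$ and no variable of smaller weight. This gives the formula.
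\end{proof}

\subsection{Construction of the center}

\begin{proof}[Proof of Proposition \ref{Prop:center}]
(1) We use induction on the total dimension. Let $a$ be the minimum of $\logord_p(f)/d$ over $\cI$.

If $a=\infty$, Lemma \ref{Lem:monomial} provides the center, since any weighting with a nonzero free weight has smaller type.

If $a<\infty$, a pair attaining the minimum gives data \eqref{Eq:contact} near $p$. The weighting with all free weights $1/a$ and very large boundary weights is admissible. So the first entry $a$ does occur, and Lemma \ref{Lem:contact} reduces the claim to $\cC$ on $H$. We obtain
$$\inv_p(\cI)=(a,\inv_p(\cC)).$$

(2) Under a smooth morphism, coordinates extend to coordinates. Hence logarithmic orders and the monomials $s^m$ are preserved, and the vector fields in \eqref{Eq:contact} lift locally. The whole construction pulls back.

(3) Start with marks equal to $1$. At every stage of the construction, the next number $a_i$ or $b_j$ has the form $N/\delta$. Here $N$ is a positive integer, and $\delta>0$ is $1$ minus a combination of earlier weights with coefficients in $\ZZ_{\ge0}$. Once the earlier entries are fixed there are finitely many such $\delta$, so the next entry ranges in a well-ordered set.
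\end{proof}

\section{Resolution by orbifolds}\label{Sec:orbifolds}

\subsection{Weighted blow-ups}

Let $J$ be a filtration of $\cO_Y$ that is a weighting near each point of a closed set, its support, and is trivial elsewhere. Let $\ell$ be a positive integer such that all $\ell w_i$ are integers. Unless stated otherwise we take the least one. Set
$$B=\Spec_Y\ \bigoplus_{n\in\ZZ}J^{n/\ell}\sigma^{-n},$$
where $\sigma$ is an even variable. The grading by $n$ gives an action of $\GG_m$. The \emph{vertex} is the closed set where all functions of positive degree vanish, and $B_+$ is its complement. The weighted blow-up is the quotient $[B_+/\GG_m]$.

Locally put $t_i'=\sigma^{-\ell w_i}t_i$. If $Y$ is an affine superspace with coordinates $t_i$, then $B$ is the affine superspace with coordinates $\sigma,t_i'$. The general case follows by \'etale base change. In particular $B$ is smooth, and the vertex is $V(t_i':w_i>0)$. We give $B$ the boundary consisting of the divisors $V(s_j')$, followed by $V(\sigma)$. Outside $V(\sigma)$ we have $B=Y\times\GG_m$.

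Extend vector fields from $Y$ to $Y\times\GG_m$ by letting them kill $\sigma$. Then $\sigma^{\ell w_i}\partial/\partial t_i=\partial/\partial t_i'$. Consequently, if $w$ is the largest free weight,
\begin{equation}\label{Eq:lift}
\partial\ \text{ logarithmic on }Y\qquad\Longrightarrow\qquad\sigma^{\ell w}\partial\ \text{ logarithmic on }B.
\end{equation}

If $J$ is admissible for $\cI$ and $\ell$ also clears the denominators of the marks, the \emph{transform} of $\cI$ is the family $\cI'=\{(\sigma^{-\ell d}f,d)\}$ on $B$. For an ideal this reads $\cI\cO_B=\sigma^\ell\cI'$.

\subsection{Decrease of the invariant}

\begin{theorem}\label{Th:drop}
Let $\cI\ne\cO_Y$ be an ideal. The function $\inv(\cI)$ is upper semicontinuous and attains its maximum. The centers at the points where it is maximal glue to a filtration $J$ as above, and
$$\maxinv_{B_+}(\cI')<\maxinv_Y(\cI).$$
\end{theorem}

All of this follows from one local statement.

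\begin{proposition}\label{Prop:vertex}
Let $J$ be the center of a marked family $\cI$ at $p$, and let $\ell$ clear the denominators of the weights and marks. After shrinking $Y$ around $p$, we have $\inv_q(\cI')\le\inv_p(\cI)$ for all $q\in B$, with strict inequality on $B_+$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Th:drop}, assuming Proposition \ref{Prop:vertex}]
Restrict to $Y\times\GG_m\subset B$ and use Proposition \ref{Prop:center}(2). We find that $\inv_q(\cI)\le\inv_p(\cI)$ for $q\in Y$ near $p$, strictly so off the support of $J$. At nearby points of the support, $J$ is an admissible weighting of the same type, so it is the center there too. This gives semicontinuity and gluing, and a maximum exists by quasi-compactness. The inequality on $B_+$ holds over a neighborhood of the support by the proposition, and elsewhere by functoriality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:vertex}]
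We follow the induction that constructed $J$.

Suppose first that $a<\infty$. By \eqref{Eq:lift}, the vector fields $\sigma^{\ell/a}\partial_i$ and $\sigma^{\ell/a}\partial$ are logarithmic on $B$. Since $d=n/a$, they provide data \eqref{Eq:contact} for $\cI'$ on all of $B$, with $x'=\sigma^{-\ell/a}x$ in place of $x$. The hypersurface $V(x')$ is the space $B$ attached to $(H,\bar J,\ell)$, and the coefficient family of $\cI'$ is the transform $\cC'$. Apply Lemma \ref{Lem:contact}. If $q\notin V(x')$, the first entry of $\inv_q(\cI')$ is less than $a$. If $q\in V(x')$, then $\inv_q(\cI')\le(a,\inv_q(\cC'))$, and we conclude by induction.

Suppose now that $a=\infty$, so that $J$ is given by the smallest $w\in\Pi$. By \eqref{Eq:lift}, logarithmic vector fields lift to $B$. Hence $\cM(\sigma^{-\ell d}f)$ contains
$$\sigma^{-\ell d}s^m=\sigma^{\ell(w\cdot m-d)}s'^m$$
for each chosen generator $s^m$ of $\cM(f)$. Assume $\inv_q(\cI')\ge\inv_p(\cI)$. Then the center at $q$ has no nonzero free weights. Let $v_j$ be the weight it gives to $s_j'$, with $v_j=0$ if $s_j'(q)\ne0$. We have $v\preceq w$, and $v\cdot m\ge d$ for every tight monomial. So $(1-\epsilon)w+\epsilon v\in\Pi$ for small $\epsilon$, and \eqref{Eq:convex} forces $v=w$. It follows that $q$ lies on the vertex, that $\sigma$ has weight zero, and that the two invariants are equal.
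\end{proof}

\subsection{Torus quotients}

To iterate, we keep the spaces $B_+$ and let the acting torus grow.

\begin{definition}
A \emph{presentation} $(W,T)$ is a superscheme $W$ with an action of an ordinary torus $T$, with finite stabilizers, that admits an affine invariant morphism $W\to\overline W$ with $\cO_{\overline W}=\cO_W^T$. An \emph{orbifold} is a presentation with $W$ smooth, together with a $T$-stable boundary, such that
\begin{itemize}
\item[(F)] the stabilizer $G_p$ of each point acts faithfully on the sum of the conormal lines of the boundary divisors through $p$.
\end{itemize}
\end{definition}

All orbits of a presentation have the same dimension, so they are closed. Thus, on a $T$-stable affine neighborhood of $p$, every character of $T$ that is trivial on $G_p$ is the character of an even semi-invariant function not vanishing at $p$. In particular, if all stabilizers are trivial, then $W\to\overline W$ is a Zariski locally trivial $T$-bundle. An orbifold with trivial stabilizers therefore has a smooth quotient $\overline W$, to which the boundary descends.

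\begin{lemma}\label{Lem:quotient}
Let $(W,T)$ be an orbifold and $J$ a $T$-stable filtration as above. Then $(B_+,T\times\GG_m)$ is an orbifold. The map $\overline{B_+}\to\overline W$ is proper, and is an isomorphism away from the image of the support.
\end{lemma}

\begin{proof}
We may assume that $\overline W$ is affine, and write $B=\Spec R$. Let $b\in B_+$ lie over $p$. Some even $T$-semi-invariant $f\in R$ of positive degree is nonzero at $b$. Hence the stabilizer of $b$ is finite. Multiplying a power of $f$ by a semi-invariant function on $W$, we can make it $T$-invariant. So $B_+$ has the quotient $\Proj R_{\ge0}^T$. Its even part is the $\Proj$ of a finitely generated commutative algebra, and its odd part is coherent. So it is proper over $\overline W$. Away from the support, $B_+=W\times\GG_m$.

For (F), let $(g,z)$ fix $b$ and act trivially on the conormal lines. Then it fixes $\sigma$, whether or not $\sigma(b)=0$, so $z=1$. Since $s_j=\sigma^{\ell w_j}s_j'$, the element $g$ acts trivially on the conormal lines at $p$. Thus $g=1$.
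\end{proof}

The first paragraph of this proof does not use smoothness. It applies to any presentation and any $T$-stable filtration with finitely generated algebra $R$.

\subsection{Principalization and embedded resolution}\label{Sec:algorithm}

Start with $W=Y$ and $T=1$.

\subsubsection{Principalization}
Blow up the filtration of Theorem \ref{Th:drop}, replace $\cI$ by $\cI'$, and repeat. The centers are $T$-stable because they are unique. Their supports contain orbits, so their even codimension is at most $\dim W_\red-\dim T=\dim Y_\red$. The odd dimension never changes. The invariants thus have bounded length, and by Proposition \ref{Prop:center}(3) the transform becomes the unit ideal after finitely many steps. At that point $\cI\cO_W$ is locally a boundary monomial. All centers lie over $V(\cI)$.

\subsubsection{Embedded resolution}
Replace $X$ by the schematic closure of $U$, and let $c$ be its total codimension. At each stage use the ideal of the \emph{strict transform}, the schematic closure of the preimage of $U$. Over $U$ the invariant is $(1,\dotsc,1)$, of length $c$. By semicontinuity it is at least this large at every point of the strict transform.

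As long as the maximum is larger, the center lies over $X\setminus U$, and we blow it up. The ideal of the new strict transform contains $\cI'$, so the maximum drops. Eventually the invariant is $(1,\dotsc,1)$ along the whole strict transform. The ideal then lies in $J^1=(x_1,\dotsc,x_c)$, with $x_i$ free coordinates. It also contains this ideal, since each step of the construction of $J$ has $n=d=1$. So the strict transform is smooth and transverse to the boundary.

\subsection{Independence of the embedding}

\begin{lemma}\label{Lem:reembed}
Let a germ $(X,p)$ be embedded in two smooth germs $Y_1,Y_2$ with boundaries, whose equations $s_1,\dotsc,s_r$ agree on $X$ up to units. Then the two centers induce the same filtration of $\cO_X$, and give the same weights to the $s_j$. The two invariants differ only by initial entries $1$, whose number is the difference of the total dimensions.
\end{lemma}

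\begin{proof}
Adjust the equations so that they agree on $X$. Then $X$ embeds in $Y_3=Y_1\times_{\AA^r}Y_2$, which is smooth over both factors. It suffices to compare $Y_3$ with $Y_1$. Let $z_i$ be the free coordinates of $Y_2$, and choose functions $g_i$ on $Y_1$ with the same restrictions to $X$. The functions $z_i-g_i$ are free coordinates of $Y_3$ lying in the ideal of $X$. Apply Lemma \ref{Lem:contact} to each in turn, with $n=d=1$. This removes one initial entry $1$ each time, and replaces $Y_3$ by their common zero locus $Y_4$.

Now $Y_4\to Y_1$ is \'etale. The map $X\to Y_4\times_{Y_1}X$ is a section of an \'etale morphism, hence an open immersion. Proposition \ref{Prop:center}(2) finishes the proof.
\end{proof}

\subsubsection{Non-embedded resolution}\label{Sec:nonembedded}
Let $X$ have schematically dense smooth locus of pure total dimension. Cover it by finitely many open sets, embedded in smooth superschemes with the same total codimension. Run embedded resolution on all of them at once, always using the overall maximum.

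The strict transform in $B$ is the spectrum of $\bigoplus(J^{n/\ell}\cO_X)\sigma^{-n}$. By Lemma \ref{Lem:reembed} and induction, these strict transforms glue at every stage, together with their boundary divisors. We obtain an orbifold $(W,T)$ and a proper morphism $\overline W\to X$. It is an isomorphism over the smooth locus, and the preimage of the singular locus is the support of the boundary.

\section{Removing the stabilizers}\label{Sec:stabilizers}

Let $(W,T)$ be an orbifold with boundary $(D_1,\dotsc,D_N)$. Fix an isomorphism $e$ from $\QQ/\ZZ$ to the group of roots of unity in $k$.

\subsection{Labels and their weightings}

Let $1\ne g\in G_p$. Choose coordinates at $p$ that are eigenvectors of $G_p$, and write
$$g^*t_i=e(\alpha_i)\,t_i,\qquad 0\le\alpha_i<1.$$
Let $J_g$ be the weighting with weights $\alpha_i$, for even and odd coordinates alike. Every monomial of an eigenfunction with eigenvalue $e(\alpha_i)$ has weight congruent to $\alpha_i$ modulo $\ZZ$, hence at least $\alpha_i$. By Lemma \ref{Lem:weightings}(1), $J_g$ is independent of the coordinates. It is therefore defined along the whole fixed locus $W^g$, which is its support, and it is $T$-stable.

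\begin{definition}
The \emph{label} of $g$ at $p$ is the vector $\beta\in[0,1)^N$ whose $j$-th entry is the weight of the equation of $D_j$, or $0$ if $p\notin D_j$. We write $Z_\beta$ for the set of points where some $g\neq1$ has label $\beta$, and $\mu(\beta)$ for the largest order of a stabilizer on $Z_\beta$.
\end{definition}

The label is locally constant on $W^g$, and only finitely many $g$ have fixed points. By (F), an element of $G_p$ is determined by its label. So finitely many labels occur, all of them nonzero, and each $Z_\beta$ is a disjoint union of connected components of fixed loci.

\subsection{The stabilizers shrink}

Let $Z$ be a connected component of $W^g$, and let $r$ be the order of $g$. Form $B_+$ for the weighting $J_g$ along $Z$, with $\ell=r$. Let $\gamma\in T\times\GG_m$ be the element over $g$ with $\gamma^*\sigma=e(1/r)\sigma$, and put
$$W'=B_+/\langle\gamma\rangle,\qquad T'=(T\times\GG_m)/\langle\gamma\rangle.$$

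\begin{lemma}\label{Lem:shrink}
The pair $(W',T')$ is an orbifold with quotient $\overline{B_+}$. Over $W\setminus Z$ the stabilizers and labels are unchanged. Over a point $p\in Z$, all stabilizers have order less than $|G_p|$.
\end{lemma}

\begin{proof}
The group $\langle\gamma\rangle$ has order $r$ and acts freely where $\sigma\ne0$. This part of $W'$ is induced from $W\setminus Z$ along the inclusion $T\subset T'$, so nothing changes there.

The functions $t_i'=\sigma^{-r\alpha_i}t_i$ are $\gamma$-invariant. So $\gamma$ fixes $V(\sigma)$ and acts there as a reflection in $\sigma$. Hence $W'$ is smooth, with coordinates $\tau=\sigma^r$ and $t_i'$. Its boundary equations are the $s_j'$ and $\tau$.

Let $b\in B_+$ lie over $p\in Z$. Then $\sigma(b)=0$, and $t_i'(b)\ne0$ for some even coordinate with $\alpha_i>0$. The stabilizer of $b$ lies in the subgroup of $G_p\times\GG_m$ that fixes $t_i'$. This subgroup has order $|G_p|\,r\alpha_i$. After division by $\langle\gamma\rangle$ the order is at most $|G_p|\,\alpha_i<|G_p|$.

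Finally, take an element of the stabilizer of $b$ that acts trivially on the conormal lines in $W'$. It fixes $\tau$. After multiplication by a power of $\gamma$ it fixes $\sigma$, and then it is trivial by Lemma \ref{Lem:quotient}. This proves (F).
\end{proof}

The algorithm is as follows. Take the lexicographically smallest label $\beta$ that occurs, and apply Lemma \ref{Lem:shrink} to the components of $Z_\beta$, one after another. They are disjoint, and we count their exceptional divisors together as a single new last member of the boundary. Then repeat.

\begin{proposition}\label{Prop:destackify}
After finitely many steps all stabilizers are trivial.
\end{proposition}

\begin{proof}
Consider the labels after one step. A label with nonzero last entry occurs only over $Z_\beta$. By Lemma \ref{Lem:shrink} its value of $\mu$ is less than $\mu(\beta)$.

An element with label $(\beta',0)$ acts trivially on $\tau$. So the corresponding components of its fixed locus are not contained in the exceptional divisor. It follows that $\beta'$ is an old label different from $\beta$, that $Z_{(\beta',0)}$ lies over $Z_{\beta'}$, and that $\mu(\beta',0)\le\mu(\beta')$.

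Thus, in the finite multiset of the values of $\mu$, one member is replaced by finitely many smaller ones, and no other member increases. This can happen only finitely often.
\end{proof}

\begin{example}\label{Ex:worked}
For \eqref{Eq:example}, the invariant at the origin is $(2,2,3,3,3)$. The blow-up is given by $x=\sigma^3x'$, $\eta=\sigma^3\eta'$, $\theta_i=\sigma^2\theta_i'$, and it has the single chart $x'=1$. There the strict transform $\eta'=\theta_1'\theta_2'\theta_3'$ is smooth, with coordinates $\sigma,\theta_i'$. The stabilizer $\boldsymbol\mu_3$ multiplies all four by the same root of unity. The quotient is singular, although its reduced scheme is a line. One application of Lemma \ref{Lem:shrink} yields $\AA^{1|3}$, with coordinates $x$ and $\theta_i/x$.
\end{example}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{Th:embedded}]
Apply Section \ref{Sec:algorithm} and then Proposition \ref{Prop:destackify}, and let $Y'$ be the final quotient $\overline W$. It is smooth and proper over $Y$. Nontrivial stabilizers occur only on exceptional divisors, so the second stage changes nothing outside them.

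We check that Lemma \ref{Lem:shrink} preserves what the first stage achieved. In case (1), the ideal $\cI\cO_{B_+}$ is locally a monomial $\sigma^us'^m$. It is pulled back from $Y$, so it has a $\gamma$-invariant local generator. Along $V(\sigma)$ this forces $r\mid u$. As $B_+\to W'$ is faithfully flat, $\cI\cO_{W'}=(\tau^{u/r}s'^m)$. In case (2), the strict transform is $T$-stable, smooth and transverse to the boundary. We may thus include its equations among the free eigencoordinates $t_i$. The next strict transform is cut out by the corresponding $t_i'$.

For functoriality, pull back the whole sequence along a smooth morphism $Y_1\to Y$. Invariants and centers are preserved by Proposition \ref{Prop:center}(2). Stabilizers, labels and the weightings $J_g$ are preserved too, since $T$ acts trivially on the added coordinates. The spaces $B_+$, the schematic closures and the quotients commute with flat base change.

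Each step is prescribed by an extremal value of the invariant or of the label. So its pullback is either the step prescribed for $Y_1$, or has empty center. A step with empty center replaces $(W,T)$ by an induced presentation, locally the product of $W$ with a torus, and adds an empty boundary divisor. This changes neither $\overline W$ nor the later choices. Hence $Y_1'=Y_1\times_YY'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:resolution}]
Let $X_d$ be the schematic closure of the part of $U$ of total dimension $d$, and let $\cK_d\subset\cO_X$ be its ideal. Section \ref{Sec:nonembedded} and Proposition \ref{Prop:destackify} give a resolution of $X_d$, with boundary supported on the preimage of its singular locus.

A point of $X_d$ lies outside $U$ exactly when it is singular on $X_d$ or lies in the support of $\cK_d$. So we apply Theorem \ref{Th:embedded}(1) to the pullback of the annihilator of $\cK_d$, using the boundary just obtained. Let $X^\res$ be the disjoint union of the results. It satisfies (1).

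The closures $X_d$ and the annihilators commute with smooth base change, up to a locally constant shift of $d$. A smooth morphism extends locally to a smooth morphism of ambient spaces. Hence (2) follows as in the previous proof, using Lemma \ref{Lem:reembed}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:actions}]
This is the usual argument; compare \cite[Section 3.9]{Kollar}. The projection and the action $G\times X\to X$ are both smooth. The first identifies $(G\times X)^\res$ with $G\times X^\res$, and the second maps it to $X^\res$. The axioms of an action hold over the schematically dense open set $U$, hence everywhere.
\end{proof}

\section{Compactification and weak factorization}\label{Sec:applications}

\subsection{Compactification}

\begin{proof}[Proof of Theorem \ref{Th:compactification}]
Write $\cO_X=\cO_0\oplus\cO_1$ for the decomposition by parity. Then $X_0=(X,\cO_0)$ is an ordinary separated scheme of finite type, and $\cO_1$ is coherent on it. By Nagata's theorem \cite{Conrad} there is a schematically dense open immersion $j\colon X_0\to P$ with $P$ proper. Let $\mathfrak a$ be an ideal defining the complement.

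Extend $\cO_1$ to a coherent subsheaf $\cF\subset j_*\cO_1$. The coherent sheaf $\cF\cdot\cF\subset j_*\cO_0$ is carried into $\cO_P$ by some power $\mathfrak a^n$. So $\cO_P\oplus\mathfrak a^n\cF$ is a sheaf of superalgebras. It defines a proper superscheme containing $X$ as a dense open subset. Resolve it by Theorem \ref{Th:resolution}, and principalize the pullback of $\mathfrak a$ by Theorem \ref{Th:embedded}(1).
\end{proof}

\subsection{Models attached to vector bundles}

Fix $U$ as in Theorem \ref{Th:factorization}. A \emph{model} is a smooth proper superscheme containing $U$ as a dense open subset. Two models are \emph{equivalent} if they are joined by a sequence as in the theorem. For a smooth superscheme $X$, let $\cN$ be the ideal generated by the odd functions. The \emph{odd bundle} of $X$ is the vector bundle $\cE_X=\cN/\cN^2$ on $X_\red$. Over an affine open set there is a \emph{splitting} $\bigwedge\cE_X\simeq\cO_X$ inducing the identity on associated graded algebras; see \cite[Chapter 4]{Manin}.

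A smooth subvariety $Z\subsetneq X_\red$ is also a smooth sub-superscheme of $X$, with local equations $z_1,\dotsc,z_c,\theta_1,\dotsc,\theta_n$. On the $z_1$-chart of its blow-up, these are replaced by $z_1$, $z_i/z_1$ and $\theta_j/z_1$. Thus, if $\pi$ is the blow-up of $X_\red$ along $Z$, with exceptional divisor $E$, then
\begin{equation}\label{Eq:reduced-blowup}
(\mathrm{Bl}_ZX)_\red=\mathrm{Bl}_ZX_\red,\qquad\cE_{\mathrm{Bl}_ZX}=(\pi^*\cE_X)(E).
\end{equation}

\begin{definition}
A \emph{pair} $(V,\cE)$ consists of a smooth proper variety $V\supset U_\red$, whose complement $\Delta$ is a simple normal crossings divisor, and a vector bundle $\cE$ on $V$ extending $\cE_U$.
\end{definition}

Given a pair, choose a finite affine cover $V_\alpha$ on which $\cE$ and $\cO(\Delta)$ are trivial. Choose splittings of $\cO_U$ over the affine sets $V_\alpha\setminus\Delta$.

\begin{lemma}\label{Lem:glue}
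For $N\gg0$, the transition maps between these splittings preserve the algebra $A_N=\bigwedge(\cE(N\Delta))$, and are the identity modulo an equation $s$ of $\Delta$.
\end{lemma}

\begin{proof}
On an overlap, choose finitely many algebra generators $f$ of $\cO_V$, including $s$, and a basis $\theta_j$ of $\cE$. For a transition map $\phi$, the differences $\phi(f)-f$ have exterior degree at least $2$, and the $\phi(\theta_j)-\theta_j$ have exterior degree at least $3$. Let $c$ bound the orders of their poles along $\Delta$. As $\theta_j\in s^NA_N$, these differences lie in $s^{2N-c}A_N$ and $s^{3N-c}A_N$ respectively. In particular $\phi(s)/s-1$ is a nilpotent element of $s^{2N-c-1}A_N$. So $\phi$ moves all the generators $f$ and $\theta_j/s^N$ of $A_N$ by elements of $s^{2N-c-1}A_N$. The same holds for $\phi^{-1}$.
\end{proof}

The local algebras $A_N$ therefore glue to a model $S_N(V,\cE)$. Two sets of choices give the same model for large $N$, as one sees by applying the lemma to their union. By \eqref{Eq:reduced-blowup} and its local form, $S_{N+1}$ is obtained from $S_N$ by blowing up the components of $\Delta$. We get a well-defined equivalence class $[V,\cE]$ of models.

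\begin{lemma}\label{Lem:classes}\
\begin{enumerate}
\item If $X$ is a model and $(X_\red,\cE_X)$ is a pair, then $X$ belongs to $[X_\red,\cE_X]$.
\item Let $E$ be a component of $\Delta$ and $\cF\subset\cE|_E$ a subbundle. Let $\cE'\subset\cE(E)$ be the preimage of $\cF(E)$. Then $[V,\cE']=[V,\cE]$.
\item If $\pi\colon V'\to V$ blows up a smooth center contained in $\Delta$ and having normal crossings with it, then $[V',\pi^*\cE]=[V,\cE]$.
\item The class $[V,\cE]$ is independent of $\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use splittings of $\cO_X$ itself. Then $S_N$ is obtained from $X$ by blowing up each component of $\Delta$ a total of $N$ times.

(2) Consider the ideal of $A_N$ generated by an equation of $E$ and by lifts of the sections of $\cF(N\Delta)$. It contains $s$, so the transition maps preserve it. It defines a smooth sub-superscheme of $S_N(V,\cE)$ of even codimension one. Its blow-up has a single chart, in which those lifts are divided by the equation of $E$. This is $S_N(V,\cE')$.

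(3) Blow up $S_N(V,\cE)$ along the center. By \eqref{Eq:reduced-blowup} the result has reduced scheme $V'$, and its odd bundle is a twist of $\pi^*\cE$ by a divisor disjoint from $U$. Apply (1), and remove the twist by (2), taking the whole restricted bundle for $\cF$.

(4) Let $\cE_1,\cE_2$ be two extensions. After a twist we may assume $\cE_1\subset\cE_2$. The ideals of minors of this inclusion are trivial on $U$. By Hironaka's theorem \cite{Hironaka} they become invertible after blow-ups as in (3). The inclusion is then locally diagonal in suitable bases, with entries that are monomials in the equations of $\Delta$.

Suppose that the equation of a component $E$ divides some entry. The kernel $\cF$ of $\cE_1|_E\to\cE_2|_E$ is a subbundle, since it is locally spanned by the basis vectors whose entries are divisible by that equation. Applying (2) to $\cF$ keeps the diagonal form, and lowers the order of the determinant along $E$. After finitely many such steps we reach $\cE_2$.
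\end{proof}

\subsection{Factorization}

We use the following form of weak factorization \cite[Theorems 0.1.1 and 0.3.1]{AKMW}. Two smooth proper varieties $V_0,V_l$, containing a common open set whose complements are simple normal crossings divisors, are joined by a chain $V_0,V_1,\dotsc,V_l$ of blow-ups and blow-downs as in Lemma \ref{Lem:classes}(3). Moreover, there is an index $i_0$ such that $V_i\dashrightarrow V_0$ is a morphism for $i\le i_0$, and $V_i\dashrightarrow V_l$ is a morphism for $i\ge i_0$.

\begin{proof}[Proof of Theorem \ref{Th:factorization}]
By Hironaka's theorem and \eqref{Eq:reduced-blowup}, we may assume that the complements of $U_\red$ in $V_0=(X_1)_\red$ and $V_l=(X_2)_\red$ are simple normal crossings divisors. Choose a chain as above. Pull back $\cE_{X_1}$ to the $V_i$ with $i\le i_0$, and $\cE_{X_2}$ to those with $i\ge i_0$. By Lemma \ref{Lem:classes}(1) and (3), the models $X_1$ and $X_2$ belong to the classes of the two resulting bundles on $V_{i_0}$. These classes agree by Lemma \ref{Lem:classes}(4).
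\end{proof}

\end{document}
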